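\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Torsion Weil divisors on terminal Gorenstein orbifolds of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasi-\'etale covers of Fano and Calabi--Yau fourfolds with terminal Gorenstein quotient singularities. In the Fano case the possible orders of torsion Weil divisor classes are exactly $1,\dots,8,10,12$. In the Calabi--Yau case the possible prime orders are exactly $2,3,5,7,13$. We also prove an analogue of Nikulin's theorem: the finite orders of volume preserving automorphisms of smooth Calabi--Yau fourfolds with terminal quotient are exactly $1,\dots,10,12,13$. The order $13$ is realized on a linear section of the Cayley plane.
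\end{abstract}
\maketitle

\section{Introduction}

A finite morphism of normal complex varieties is called quasi-\'etale if it is \'etale in codimension one. The quasi-\'etale covers of a projective variety $X$ are governed by the fundamental group of its smooth locus $X_{\reg}$, and the abelian ones by the torsion of its class group $\Cl(X)$. In this paper an \emph{orbifold} is a complex projective fourfold with terminal Gorenstein quotient singularities. It is \emph{Fano} if $-K_X$ is ample. It is \emph{Calabi--Yau} if $K_X$ is trivial and $H^i(Y,\oo_Y)=0$ for $0<i<4$ and for every quasi-\'etale cover $Y$ of $X$.

In lower dimension the covers of Gorenstein varieties of this kind are well understood. Nikulin \cite{Ni} proved that a symplectic automorphism of finite order of a K3 surface has order at most $8$, and Mukai \cite{Mu} classified the finite groups of such automorphisms. For Gorenstein log del Pezzo surfaces see \cite{MZ}. Terminal Gorenstein threefold singularities are isolated hypersurface singularities, so no quasi-\'etale cover ramifies over them. Torsion on terminal Fano threefolds therefore comes from non Gorenstein points; see \cite{Kh} for recent work.

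Dimension four is the first in which a terminal Gorenstein variety can have a ramified quasi-\'etale cover. For a Fano orbifold, $\pi_1(X_{\reg})$ is finite by \cite{Br}, and by \cite{Bi} only finitely many groups occur. These results do not say which orders occur. Riemann--Roch for Weil divisors on terminal Gorenstein Fano fourfolds was used in \cite{BY} to bound the anticanonical volume. To our knowledge the possible orders had not been determined, either in the Fano or in the Calabi--Yau case.

Our aim is to determine them. The paper has three parts, which we now describe.

In Section \ref{sec:RR} we write the Riemann--Roch formula for torsion Weil divisors as a fixed point formula and we estimate its local terms. Averaging such a formula over the powers of an automorphism goes back to \cite{Ni,Mu}. For symplectic fourfolds the fixed point formula was used in \cite{Ca}, and the positivity of the local terms in \cite{FM}. Here the positivity comes from terminality. The cover may itself be singular, and its local groups may be non abelian.

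In Section \ref{sec:orders} we deduce the restrictions on the orders in the following three theorems.

\begin{thm}\label{thm:Fano}
Let $X$ be a Fano orbifold. The order of an element of $\pi_1(X_{\reg})$, or of a torsion element of $\Cl(X)$, belongs to
\[
\{1,2,3,4,5,6,7,8,10,12\}.
\]
Vice versa, for each $n$ in this list there is a Fano orbifold $X$ with $\pi_1(X_{\reg})\simeq\Z/n$.
\end{thm}

Moreover, the torsion subgroup of $\Cl(X)$ has at most $32$ elements, see Corollary \ref{cor:32}.

\begin{thm}\label{thm:CYorb}
A prime $p$ divides the degree of a Galois quasi-\'etale cover of some Calabi--Yau orbifold if and only if $p\in\{2,3,5,7,13\}$.
\end{thm}

When the cover is smooth we obtain all the orders. This is the four-dimensional analogue of Nikulin's result.

\begin{thm}\label{thm:CY}
Let $Y$ be a smooth Calabi--Yau fourfold and let $g$ be an automorphism of finite order $n$ which preserves the holomorphic $4$-form. If $Y/\langle g\rangle$ has terminal singularities, then $n$ belongs to
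\[
\{1,2,3,4,5,6,7,8,9,10,12,13\}.
\]
Vice versa, each $n$ in this list occurs on a simply connected $Y$.
\end{thm}

In Section \ref{sec:models} we construct the examples, see Table \eqref{table:models}. The orders $7$ and $13$ are realized on invariant linear sections of $\Gr(2,7)$ and of the Cayley plane. The linear systems involved have base points, and we prove that the sections are smooth by means of the theorems of Cauchy--Davenport and Vosper.

We do not treat terminal singularities which are not quotient singularities, nor composite orders on singular Calabi--Yau covers.

\section{Riemann--Roch formula for torsion Weil divisors}\label{sec:RR}

\subsection{The local groups}
A singular point of an orbifold has the form $\C^4/K$ with $K\subset \mathrm{SL}_4(\C)$ finite. By the Reid--Tai criterion \cite{Re}, terminality means that every $h\neq1$ in $K$ has age at least $2$. The ages of $h$ and $h^{-1}$ add up to the number of eigenvalues different from $1$. Hence $K$ acts freely on $\C^4\setminus\{0\}$, and the singularity is isolated.

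By the theorem of Morrison and Stevens \cite{MS}, the eigenvalues of every $h\ne1$ have the form
\begin{equation}\label{eq:MS}
\lambda,\ \lambda^{-1},\ \nu,\ \nu^{-1},\qquad \lambda,\nu\neq1 .
\end{equation}
Conversely, a matrix of finite order with these eigenvalues has determinant $1$ and age $2$. We call a finite group $K\subset\mathrm{GL}_4(\C)$ \emph{admissible} if all its non trivial elements satisfy \eqref{eq:MS}.

An abelian admissible group acts faithfully on a common eigenline, so it is cyclic. Therefore the Sylow subgroups of an admissible group are cyclic or generalized quaternion.

We will use the following notation.
\begin{itemize}
\item For $h\neq1$ in an admissible group, $d(h)=\det(1-h)=|1-\lambda|^2|1-\nu|^2$. It is positive and $d(h)=d(h^{-1})$.
\item $\delta_r(k)=4\sin^2(\pi k/r)$. Thus $\delta_r(k)\le4$ and $\delta_r(1)<4\pi^2/r^2$.
\item An admissible cyclic group $C$ of order $r>1$ has a generator with eigenvalues $e^{\pm2\pi i/r}$, $e^{\pm2\pi ia/r}$, where $1\le a\le r/2$ is prime to $r$. The \emph{type} of $C$ is the least such $a$. The only other possible value is the integer $a^*$ in the same range with $aa^*\equiv\pm1 \bmod r$.
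\item $\mu(C)$ is the mean of $1/d(h)$ over the generators $h$ of $C$.
\item $\Phi_r$ is the $r$-th cyclotomic polynomial and $\varphi$ is Euler's function.
\end{itemize}
A cyclic group of order $r$ and type $a$ has a generator with $d=\delta_r(1)\delta_r(a)$. The next table lists all the types for some values of $r$, with an upper bound for this number.
\begin{equation}\label{table:types}
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
r&9&11&11&14&15&16&16&17&22\\
\hline
a&1,2&1,2&3&1,3&1,2,4&1,3&7&1,\dots,5&1,3,5\\
\hline
\delta_r(1)\delta_r(a)<&0.78&0.38&0.73&0.31&0.39&0.19&0.59&0.35&0.14\\
\hline
\end{array}
\end{equation}

\subsection{The fixed point formula}
Let $Y\to Z$ be a cyclic quasi-\'etale cover of orbifolds, with Galois group $G$ of order $n>1$. Let $P\in Y$ be fixed by $G$ and let $K_P$ be the local group of its image in $Z$. There is a surjection $\pi_P\colon K_P\to G$, whose kernel is the local group of $P$. For a generator $g$ of $G$ we put
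\[
w_P(g)=\frac{n}{|K_P|}\sum_{\pi_P(h)=g}\frac1{d(h)} .
\]
This is the mean of $1/d$ on the fibre $\pi_P^{-1}(g)$. It is positive.

\begin{prop}\label{prop:RR}
For every generator $g$ of $G$,
\[
\sum_i(-1)^i\tr\bigl(g\,|\,H^i(Y,\oo_Y)\bigr)=\sum_{P\in\Fix(g)}w_P(g).
\]
\end{prop}

\begin{proof}
The direct image of $\oo_Y$ is the sum of the eigensheaves $L_\psi$, where $\psi$ runs over the characters of $G$. These are the sheaves of torsion Weil divisors. For a singular point $Q\in Z$, let $\pi_Q\colon K_Q\to G$ be the local monodromy of the cover. Kawasaki's Riemann--Roch theorem \cite{Ka}, for isolated singularities and flat orbifold line bundles, gives
\[
\chi(Z,L_\psi)=\int_Z\mathrm{td}(Z)+\sum_Q\frac1{|K_Q|}\sum_{1\ne h\in K_Q}\frac{\psi(\pi_Q(h))^{-1}}{d(h)} .
\]
Since $d(h)=d(h^{-1})$, the convention chosen for the local characters is irrelevant.

We multiply by $\psi(g)$ and sum over $\psi$. The integral disappears, and only the terms with $\pi_Q(h)=g$ survive. Such terms exist exactly when $Q$ is the image of a fixed point of $g$.
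\end{proof}

\subsection{Estimates for the local terms}

\begin{lem}\label{lem:means}
Let $C$ be an admissible cyclic group of order $r>1$.
\begin{enumerate}
\item $\mu(C)\ge\Phi_r(1)^{-4/\varphi(r)}$. If $r$ is not a prime power then $\mu(C)\ge1$, and the inequality is strict for $r>12$.
\item If $C$ has type $1$, then $\mu(C)>1$ for $r\ge9$ and $\mu(C)>2$ for $r\ge11$.
\item If $C$ has a subgroup of type $1$ and of prime order $p\ge11$, with $p\neq13$, then $\mu(C)>2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The product of the $d(h)$ over all the generators is $\Phi_r(1)^4$, and we compare the arithmetic and geometric means. If $r$ is not a prime power then $\Phi_r(1)=1$. In this case equality forces $d(h)=1$ for every generator. Then $4\delta_r(1)\ge1$, that is $r\le12$.

(2) Two generators have $d=\delta_r(1)^2$, so
\[
\mu(C)>\frac{r^4}{8\pi^4\varphi(r)}>\frac{r^4}{780\,\varphi(r)} .
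\]
This is larger than $1$ for $r\ge9$ and larger than $2$ for $r\ge12$. For $r=11$ we have $\delta_{11}(1)<0.32$ and $\delta_{11}(2)<1.17$. Hence $\mu(C)>(0.32^{-2}+1.17^{-2})/5>2$.

(3) The type $a$ of $C$ satisfies $a\equiv\pm1\bmod p$. By (2) we can assume $a\ne1$, and then $r\ge3p$. Four distinct generators have $e^{2\pi i/r}$ as an eigenvalue, so
\[
\mu(C)>\frac{r^2}{4\pi^2\varphi(r)} .
\]
This suffices when $r^2/\varphi(r)\ge79$. That inequality holds for $r\ge79$ and for $r=44$, $51$, $57$, $66$, $68$, $69$, $76$, $77$. Only $r=33$ and $r=55$ remain, which gives three cases.
\begin{itemize}
\item If $(r,a)=(33,10)$, four of the $20$ generators have $d<0.097$.
\item If $(r,a)=(55,21)$, four of the $40$ generators have $d<0.046$.
\item If $(r,a)=(55,12)$, two of the $40$ generators have $d<0.021$.
\end{itemize}
In each case $\mu(C)>2$.
\end{proof}

We now fix an admissible group $K$ and a surjection $\pi\colon K\to G$ onto a cyclic group of order $n$. We define $w(g)$ as above, and we denote by $\overline w$ the mean of $w(g)$ over the generators of $G$.

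The preimage of the set of generators of $G$ is the disjoint union of the sets of generators of the cyclic subgroups $C\subset K$ with $\pi(C)=G$. Therefore
\begin{equation}\label{eq:mean}
\overline w\ \text{ is a weighted mean, with positive weights, of the $\mu(C)$ with $\pi(C)=G$.}
\end{equation}

\begin{lem}\label{lem:Sylow}
Suppose that $n>2$ is a power of a prime $p$. Then a Sylow $p$-subgroup $S$ of $K$ is cyclic, and one of the following holds.
\begin{enumerate}
\item $S$ has type $1$.
\item There is a cyclic subgroup $C\subset K$ of order $nm$, with $\pi(C)=G$, such that for every generator $g$ of $G$ the number $w(g)$ is the mean of $1/d$ on the $m$ elements of $C\cap\pi^{-1}(g)$. Moreover, $w(g)>n^2m/(16\pi^2)$ for some generator $g$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $S$ surjects onto $G$. A generalized quaternion group has no cyclic quotient of order larger than $2$, so $S$ is cyclic.

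Assume that its type is not $1$. Then a generator of $S$ has four distinct eigenvalues. So the centralizer $C$ of $S$ in $K$ is abelian, and hence cyclic.

If $\pi(h)$ generates $G$, the $p$-part of $h$ generates a Sylow $p$-subgroup. Thus $h$ lies in exactly one conjugate of $C$, namely the centralizer of its $p$-part. Conjugation preserves $\pi$ and $d$, and this proves the first assertion in (2).

Finally, $C$ has a generator $h$ with $d(h)<16\pi^2/(nm)^2$, and $w(\pi(h))\ge1/(m\,d(h))$.
\end{proof}

\section{Orders of the covering automorphisms}\label{sec:orders}

A quasi-\'etale cover of an orbifold is again an orbifold, since its local groups are subgroups of the original ones. So Proposition \ref{prop:RR} applies to every cyclic subgroup of the Galois group of a quasi-\'etale cover.

\subsection{Fano orbifolds}

\begin{prop}\label{prop:Fano}
Let $Y\to X$ be a Galois quasi-\'etale cover of a Fano orbifold, and let $g$ be an element of order $n$ of the Galois group. Then $n\le8$ or $n\in\{10,12\}$.
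\end{prop}

\begin{proof}
We can assume $n>1$. The variety $Y$ is Fano, so $H^i(Y,\oo_Y)=0$ for $i>0$ by the Kawamata--Viehweg theorem. By Proposition \ref{prop:RR},
\begin{equation}\label{eq:one}
\sum_{P\in\Fix(g)}w_P(g')=1
\end{equation}
for every generator $g'$ of $\langle g\rangle$. In particular a fixed point $P$ exists, and $w_P(g')\le1$ for all $g'$.

If $n>12$ is not a prime power, Lemma \ref{lem:means}(1) and \eqref{eq:mean} give $\overline w_P>1$, which is impossible. It remains to exclude the prime powers $n\ge9$. We apply Lemma \ref{lem:Sylow} to $K_P$.

In case (1), every group $C$ in \eqref{eq:mean} is either a Sylow subgroup or has order which is not a prime power. By Lemma \ref{lem:means} the former have $\mu>1$ and the latter have $\mu\ge1$. Again $\overline w_P>1$.

In case (2) we have $n^2m<16\pi^2<158$. Hence $m=1$ and $n\in\{9,11\}$. By Table \eqref{table:types} some generator of $C$ has $d<1$, so $w_P(g')>1$ for some $g'$.
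\end{proof}

The group $\pi_1(X_{\reg})$ is finite by \cite{Br}, and a torsion class of order $n$ in $\Cl(X)$ defines a cyclic quasi-\'etale cover of degree $n$. So Proposition \ref{prop:Fano} gives the first part of Theorem \ref{thm:Fano}.

\begin{cor}\label{cor:32}
The torsion subgroup of the class group of a Fano orbifold has order at most $32$.
\end{cor}

\begin{proof}
Let $G$ be the Galois group of the corresponding abelian cover, let $n>1$ be its exponent and let $g\in G$ have order $n$. By \eqref{eq:one}, \eqref{eq:mean} and Lemma \ref{lem:means}(1) we have $|\Fix(g)|\le\Phi_n(1)^{4/\varphi(n)}$. This gives:
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
n&2&3&4&5&6&7&8&10&12\\
\hline
|\Fix(g)|\le&16&9&4&5&1&3&2&1&1\\
\hline
\end{array}
\]
The group $G$ acts on $\Fix(g)$. The stabilizer $G_P$ of a point is an abelian quotient of an admissible group $K$, and it has exponent $n$. So $|G_P|=n$, unless $n\equiv2\bmod4$, the Sylow $2$-subgroups of $K$ are generalized quaternion and $|G_P|=2n$.

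The table now gives $|G|\le32$, except when $n=2$ and $|G_P|=4$. In that case the unique involution $-1$ of $K$ lies in the commutator subgroup. Hence every element of $K$ over $g$ has order divisible by $4$, and $w_P(g)\ge1/4$ by Lemma \ref{lem:means}(1). The orbit of $P$ has at most four points, so $|G|\le16$.
\end{proof}

\subsection{Calabi--Yau orbifolds}

\begin{prop}\label{prop:CYprime}
Let $Y\to X$ be a Galois quasi-\'etale cover of a Calabi--Yau orbifold, and let $g$ be an element of prime order $p$ of the Galois group. Then $p\le7$ or $p=13$.
\end{prop}

\begin{proof}
The $4$-form of $Y$ is pulled back from $X$. So Proposition \ref{prop:RR} reads
\begin{equation}\label{eq:two}
\sum_{P\in\Fix(g)}w_P(g^k)=2,\qquad 0<k<p .
\end{equation}
Suppose that $p\ge11$ and $p\ne13$, and let $P$ be any fixed point. Case (1) of Lemma \ref{lem:Sylow} would give $\overline w_P>2$, by Lemma \ref{lem:means}(3) and \eqref{eq:mean}. So we are in case (2), with $p^2m<32\pi^2<316$. Thus $(p,m)$ is one of $(11,1)$, $(11,2)$, $(17,1)$.

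Every generator of $C$ must have $d\ge1/(2m)$. By Table \eqref{table:types} this leaves only the group of order $11$ and type $3$. For this group and $k=1,\dots,5$, the numbers $1/(\delta_{11}(k)\delta_{11}(3k))$ are, up to an error of $10^{-3}$,
\[
1.379,\quad 0.218,\quad 0.374,\quad 0.952,\quad 0.077 .
\]
Hence $5.9<\sum_{k=1}^{10}w_P(g^k)<6.1$ at every fixed point. By \eqref{eq:two} these sums add up to $20$. The number of fixed points would then be strictly between $3$ and $4$, which is absurd.
\end{proof}

\begin{prop}\label{prop:CYsmooth}
Let $Y$ and $g$ be as in Theorem \ref{thm:CY}, with $Y/\langle g\rangle$ terminal. Then $n\le10$ or $n\in\{12,13\}$.
\end{prop}

\begin{proof}
The stabilizers act on the tangent spaces with determinant $1$. So the quotient map is quasi-\'etale and $Y/\langle g\rangle$ is a Calabi--Yau orbifold.

Let $n>1$. We apply Proposition \ref{prop:RR} to all the non trivial powers of $g$. It shows that $g$ has a fixed point, and that the tangent action at this point is an admissible cyclic group $C$ of order $n$ with $d(h)\ge1/2$ for all $h\ne1$. Therefore $4\delta_n(1)\ge1/2$, which gives $n\le17$.

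The order $11$ is excluded by Proposition \ref{prop:CYprime}. Table \eqref{table:types} excludes $14$, $15$ and $17$, and it excludes $16$ unless the type is $7$. In the last case the subgroup of order $8$ has type $1$. It contains an element with $d=(2-\sqrt2)^2<1/2$, a contradiction.
\end{proof}

\begin{rem}
Terminality is essential. The smooth sextic
\[
x_0^5x_1+x_1^5x_2+x_2^5x_3+x_3^5x_4+x_4^5x_0+x_5^6=0
\]
has a volume preserving diagonal automorphism of order $521$, with weights $(1,-5,25,-125,625,0)$.
\end{rem}

\section{Projective models of the covers}\label{sec:models}

We say that an automorphism $g$ of finite order $n$ of a smooth fourfold $Y$ is \emph{admissible} if it has a fixed point and all the stabilizers in $\langle g\rangle$ act on the tangent spaces as admissible groups. Its powers are admissible too. If $Y$ is Calabi--Yau, $g$ preserves the $4$-form.

Suppose that $Y$ is simply connected and Fano, respectively Calabi--Yau. Then $X=Y/\langle g\rangle$ is a Fano, respectively Calabi--Yau, orbifold with $\pi_1(X_{\reg})\simeq\Z/n$. So the following examples complete the proofs of Theorems \ref{thm:Fano}, \ref{thm:CYorb} and \ref{thm:CY}.
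\begin{equation}\label{table:models}
\begin{array}{|c|c|l|c|}
\hline
n&Y&\mbox{model}&\mbox{Prop.}\\
\hline
8,\,10,\,12&\mbox{Fano}&\mbox{toric}&\ref{prop:toric}\\
7&\mbox{Fano}&\mbox{six hyperplanes in }\Gr(2,7)&\ref{prop:7}\\
7,\,8,\,10,\,12&\mbox{Calabi--Yau}&\mbox{double covers of the above}&\ref{prop:toric},\ \ref{prop:7}\\
9&\mbox{Calabi--Yau}&\mbox{complete intersection $(2,3,3)$ in }\PP^7&\ref{prop:9}\\
13&\mbox{Calabi--Yau}&\mbox{twelve hyperplanes in the Cayley plane}&\ref{prop:13}\\
\hline
\end{array}
\end{equation}

\subsection{Toric fourfolds and double covers}

\begin{lem}\label{lem:double}
Let $g$ be an admissible automorphism of order $n$ of a smooth Fano fourfold $Y$. Suppose that the invariant sections of $-2K_Y$ have no common zero. Then there is a simply connected smooth Calabi--Yau fourfold with an admissible automorphism of order $n$.
\end{lem}

\begin{proof}
A general invariant section defines a smooth ample divisor which avoids the finitely many points with non trivial stabilizer. The double cover $W$ branched along it has trivial canonical bundle. It is simply connected by the Lefschetz theorem for cyclic covers, and $H^i(\oo_W)=H^i(\oo_Y)\oplus H^i(K_Y)$.

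The natural action of $g$ on the total space of $-K_Y$ preserves $W$. Each stabilizer acts trivially on the corresponding fibre of $-K_Y$, and $W\to Y$ is \'etale there. So the lift is admissible.
\end{proof}

Cyclic symmetries of the next three fourfolds are familiar from the construction of non simply connected Calabi--Yau threefolds, see \cite{CD,BCD}.

\begin{prop}\label{prop:toric}
For $n=8,10,12$ there is a smooth toric Fano fourfold with an admissible automorphism of order $n$ which satisfies the hypothesis of Lemma \ref{lem:double}.
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive $n$-th root of unity. In the lattice $\Z[\zeta]$ of rank four we take the fan over the faces of the convex hull of the powers of $\zeta$. For $n=8$ it defines $(\PP^1)^4$, and for $n=12$ the product of two del Pezzo surfaces of degree $6$. For $n=10$ it defines the smooth Fano fourfold of \cite{VK}, with anticanonical polytope
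\[
\{m\in\mathbb R^5:\ \textstyle\sum m_i=0,\ |m_i|\le1\}.
\]

Let $g$ be induced by the multiplication by $\zeta$. A non trivial power of $g$ fixes no non zero vector, so it preserves no non zero cone. Its fixed points therefore lie in the open torus, where its eigenvalues are those on $\Z[\zeta]\otimes\C$. These satisfy \eqref{eq:MS}, so $g$ is admissible.

Let $\Delta$ be the anticanonical polytope. The sum of the characters in a $g$-orbit of lattice points of $2\Delta$ is an invariant section of $-2K_Y$. It suffices to find, for every face $F$ of $\Delta$, a lattice point of $2F$ whose orbit has no other point in $2F$. The corresponding section then has no zero on the torus orbit of $F$.

For $F=\Delta$ we take the origin. No non trivial power of $g$ preserves a proper face, so for the other faces any lattice point in the relative interior of $2F$ will do. Such a point exists if $F$ is centrally symmetric, and this settles $n=8,12$.

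For $n=10$ the group is generated by $-1$ and by the cyclic shift of the five coordinates. Up to sign, the faces which are not centrally symmetric are the facets $m_i=1$ and the triangles $m_i=m_j=1$. For a facet we use a permutation of $(2,0,0,-1,-1)$. A triangle has a vertex whose two coordinates equal to $-1$ are at a cyclic distance different from that of $i$ and $j$. Twice this vertex has the required property.
\end{proof}

\subsection{A complete intersection $(2,3,3)$}
Let $g$ act on $\PP^7$ by $x_j\mapsto e^{2\pi ij/9}x_j$ for $j=1,\dots,8$, and let $e_1,\dots,e_8$ be the coordinate points. We take a general quadric $Q$ of weight $3$ and general cubics $C_0$, $C_6$ of weights $0$, $6$. Writing $ijk$ for $x_ix_jx_k$, their monomials are:
\[
\begin{array}{ll}
Q:&12,\ 48,\ 57,\ 66;\\
C_0:&333,\ 666,\ 117,\ 144,\ 477,\ 225,\ 558,\ 288,\ 126,\ 135,\ 234,\ 378,\ 468,\ 567;\\
C_6:&222,\ 555,\ 888,\ 114,\ 447,\ 177,\ 366,\ 258,\ 123,\ 168,\ 267,\ 348,\ 357,\ 456.
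\end{array}
\]

\begin{prop}\label{prop:9}
The variety $Y=\{Q=C_0=C_6=0\}$ is a smooth simply connected Calabi--Yau fourfold, on which $g$ is admissible of order $9$.
\end{prop}

\begin{proof}
We stratify $\PP^7$ by the set $U$ of non zero coordinates.

Suppose that $C_0$ vanishes identically on a stratum. Then $U$ avoids $3$ and $6$, and it contains at most one element of each of $\{1,4,7\}$ and $\{2,5,8\}$. If it meets $\{2,5,8\}$, then $C_6$ restricts to a single monomial.

Suppose that $C_6$ vanishes identically. Then $U$ avoids $2,5,8$, and it contains at most one element of each of $\{1,4,7\}$ and $\{3,6\}$. If it meets $\{3,6\}$, then $C_0$ restricts to a single monomial.

So the only points of $Y$ in these strata are $e_1,e_4,e_7$. At $e_1$ the linear parts of the equations are non zero multiples of $x_2,x_7,x_4$. Hence $Y$ is smooth there, with tangent weights $\pm2,\pm4$. The points $e_4$ and $e_7$ are treated by multiplying all the indices by $4$.

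On any other stratum, the equations which do not vanish identically move in base point free systems. By Bertini's theorem they cut the stratum transversally. If $Q$ vanishes identically, then $dQ$ is zero on the tangent space of the stratum. It is non zero on $\PP^7$ away from $e_3$, and $e_3\notin Y$. Thus the three differentials are independent along $Y$, and $Y$ is a smooth complete intersection with trivial canonical bundle.

The generators of $\langle g\rangle$ fix only $e_1,e_4,e_7$ on $Y$. The fixed locus of $g^3$ in $\PP^7$ consists of the line $\langle e_3,e_6\rangle$, which misses $Y$, and of the planes $\langle e_1,e_4,e_7\rangle$ and $\langle e_2,e_5,e_8\rangle$. On the first plane the local coordinates of $\PP^7$ have weights $0,0,1,1,1,2,2$ modulo $3$, and the local equations have weights $0,0,1$. On the second plane $1$ and $2$ are exchanged. In both cases the weights on $Y$ are $1,1,2,2$.
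\end{proof}

\subsection{Invariant linear sections}\label{subsec:linear}
Let $p$ be a prime. Let $V=\bigoplus_{k\in\Z/p}V_k$ be the weight decomposition of a linear automorphism $g$ of order $p$, and let $M\subset\PP(V)$ be a smooth invariant subvariety. We choose a general $h_k\in V_k^\vee$ for each $k\neq0$ and we put
\[
Y=M\cap\{h_k=0\ \text{ for all }k\ne0\}.
\]
For $x\in\PP(V)$, let $A(x)$ be the set of $k\ne0$ such that the component $x_k\in V_k$ is non zero.

\begin{lem}\label{lem:Bertini}
Suppose that the intersection is not transversal at $x\in Y$. Then there is a hyperplane $h=\sum_{k\in T}\lambda_kh_k$ tangent to $M$ at $x$, with $T\neq\emptyset$, all $\lambda_k\ne0$ and $T\cap A(x)=\emptyset$.
\end{lem}

\begin{proof}
Consider the equations $h_k(x)=0$ on $M\times\prod_{k\ne0}V_k^\vee$. Where their differentials are independent, the zero locus is smooth. By generic smoothness, a general choice of the $h_k$ gives a transversal intersection at all these points.

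So at $x$ there is a non trivial relation among the differentials, with coefficients $\lambda_k$. Its component along $V_k^\vee$ gives $\lambda_kx_k=0$. Its component along $M$ says that $\sum\lambda_kh_k$ is tangent to $M$ at $x$.
\end{proof}

We recall two results on non empty subsets $A,B\subset\Z/p$.
\begin{itemize}
\item (Cauchy--Davenport) $|A+B|\ge\min(p,|A|+|B|-1)$.
\item (Vosper \cite{Vo}) If $|A|,|B|\ge2$ and $|A+B|=|A|+|B|-1\le p-2$, then $A$ and $B$ are arithmetic progressions with the same difference.
\end{itemize}

\subsection{The Grassmannian $\Gr(2,7)$}
Let $g$ act on $\C^7$ with a basis $e_i$ of weight $i\in\Z/7$. We take $M=\Gr(2,7)$ and $V=\bigwedge^2\C^7$. Linear sections with this symmetry appear in \cite{Ro,Fa}; we give a direct proof of the properties we need.

\begin{prop}\label{prop:7}
The section $Y$ is a smooth Fano fourfold, $g$ is admissible of order $7$, and the hypothesis of Lemma \ref{lem:double} holds.
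\end{prop}

\begin{proof}
To $x\in Y$ we attach the graph whose edges are the pairs $\{i,j\}$ with non zero Pl\"ucker coordinate $p_{ij}$. It is a complete multipartite graph on the set $U$ of its non isolated vertices. We call $i+j$ the sum of the edge $\{i,j\}$. Distinct edges with the same sum are disjoint. All the coefficients of the $h_k$ are non zero, so every non zero sum which occurs does so at least twice.

We claim that $A(x)=\emptyset$ or $|A(x)|\ge4$. Suppose that $1\le|A(x)|\le3$. Then there are two disjoint edges, so $|U|\ge4$ and the graph is not a star. There are at most four sums. Cauchy--Davenport, applied to one part and its complement, gives $|U|\le5$.

Let $U=\{a,b,c,d\}$, with $a+b=c+d\ne0$. In each of the other two perfect matchings the two pairs have different sums. So every further edge has sum $0$, and there is at most one such edge. But a complete multipartite graph on four vertices which is not a star has at least four edges.

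Let $|U|=5$. The parts can be grouped into two sets of sizes $3$ and $2$. By Vosper's theorem, after an affine change of the labels they are $\{0,1,2\}$ and $\{a,a+1\}$ with $a\in\{3,4,5\}$, and the four sums are $a,\dots,a+3$. The number $2a+1$ is not among them, and at most one of $1,2,3$ is. The graph cannot induce exactly one edge on three vertices. So it is the complete bipartite graph on these two sets. Then two sums occur only once, whereas at most one can. This proves the claim.

If $A(x)=\emptyset$, the edges are pairwise disjoint, so $x=e_i\wedge e_{-i}$. In $T_xM$ the weights $\pm2i$ occur once and the other four non zero weights occur twice. Hence the intersection is transversal at $x$, and $T_xY$ has weights $\pm i,\pm3i$. The fixed points of $g$ on $M$ are the coordinate planes, so these three points are the only fixed points on $Y$.

At any other point of $Y$, the set $T$ of Lemma \ref{lem:Bertini} would have one or two elements. The graph of the skew form $h$ would then consist of three disjoint edges, or be a path through all seven vertices. In both cases $h$ has rank $6$. But a hyperplane tangent to $M$ at $x$ is a skew form with the plane $x$ in its kernel. So $Y$ is a smooth fourfold, $-K_Y=\oo_Y(1)$ and $g$ is admissible.

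The linearizations of $-K_Y$ and $\oo_Y(1)$ agree, because both are trivial at a fixed point. The product of two Pl\"ucker coordinates of opposite weights is thus an invariant section of $-2K_Y$. At a fixed point, $p_{i,-i}^2\ne0$. At any other point $|A(x)|\ge4$, so $A(x)$ contains two opposite weights.
\end{proof}

\subsection{The Cayley plane}
Let $I=\{\pm1,\pm3,\pm5\}$. We index a basis of a space $V$ of dimension $27$ by the symbols $a_t$, $b_t$ and $c_{s,t}=c_{t,s}$, with $s\ne t$ in $I$. A \emph{triple} is a set $\{a_s,b_t,c_{s,t}\}$, or a set of three symbols $c$ whose indices partition $I$. Two distinct symbols are \emph{joined} if they lie in a triple, which is then unique. This is the configuration of the $27$ lines and $45$ tritangent planes of a cubic surface. A symbol outside a triple is joined to exactly one of its members.

We use the following standard facts, see for example \cite{IM}.
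\begin{itemize}
\item The cubic form $N$ on $V$ invariant under $E_6$ is a signed sum of the $45$ monomials given by the triples. The same holds for the invariant cubic $N^\vee$ on $V^\vee$.
\item The Cayley plane $M=\{\nabla N=0\}\subset\PP(V)$ is homogeneous under $E_6$. It has dimension $16$ and $K_M=\oo_M(-12)$.
\item The affine tangent space of $M$ at a basis vector $v$ is spanned by $v$ and by the $16$ symbols not joined to $v$.
\end{itemize}
It follows that
\begin{equation}\label{eq:sharp}
\text{if $h\in V^\vee$ is tangent to $M$ at $x$, then $\nabla N^\vee(h)\in\C x$.}
\end{equation}
Indeed, by homogeneity we can take for $x$ a basis vector $v$. Then $h$ involves only symbols joined to $v$, and two of these are joined only if they form a triple with $v$.

We give $a_t$, $b_t$, $c_{s,t}$ the weights $t+2$, $t-2$, $-s-t$ in $\Z/13$. Every triple has total weight $0$. So the corresponding diagonal automorphism $g$ of order $13$ preserves $M$. The symbols of weight $0$ form the triple $\{c_{1,-1},c_{3,-3},c_{5,-5}\}$. Those of weights $1,\dots,6$ are:
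\[
\begin{array}{|c|c|c|c|c|c|}
\hline
1&2&3&4&5&6\\
\hline
a_{-1},\,b_3&c_{1,-3},\,c_{3,-5}&a_1,\,b_5&c_{-1,-3},\,c_{1,-5}&a_3,\,c_{3,5}&b_{-5},\,c_{-1,-5}\\
\hline
\end{array}
\]
The opposite weights are obtained by exchanging $a$ with $b$ and changing the signs of the indices. In particular each non zero weight occurs exactly twice, and two symbols of the same weight are always joined.

\begin{lem}\label{lem:joined}
The following hold.
\begin{enumerate}
\item Let $\{u,v,w\}$ and $\{u,v',w'\}$ be distinct triples. Then $v$ has a weight different from those of $v'$ and $w'$.
\item For all non zero $k,l\in\Z/13$, some symbol of weight $k$ is joined to some symbol of weight $l$.
\item The two symbols of a weight $k\ne0$ are joined to two different symbols of weight $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The symbol $v$ is joined to $u$, so it is not joined to $v'$ or $w'$.

(2) We can assume $k\ne l$. The two symbols of weight $k$ form a triple with a symbol $u$ of weight $-2k$. If the statement fails, both symbols of weight $l$ lie outside this triple and are joined to $u$. They are joined to each other, so they form a triple with $u$. This gives $2l=2k$, a contradiction.

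(3) Each of them is joined to exactly one symbol of weight $0$. If this symbol were the same for both, the three would form a triple of weight $2k\ne0$.
\end{proof}

\begin{lem}\label{lem:support}
Let $x\in M$ with $A=A(x)\ne\emptyset$. Suppose that for every $k\in A$ both coordinates of weight $k$ are non zero. Then $|A|\ge6$, and $|A|\ge7$ if $x_0=0$. The same holds in $\PP(V^\vee)$.
\end{lem}

\begin{proof}
We say that an unordered pair $\{k,l\}$ of weights, possibly with $k=l$, is \emph{realized} if it comes from two joined symbols at which the coordinates of $x$ are non zero. The product of these two coordinates is a term of a partial derivative of $N$. That derivative vanishes at $x$, so it has another non zero term. By Lemma \ref{lem:joined}(1), for every realized pair there is a different realized pair with the same sum. By Lemma \ref{lem:joined}(2), all the pairs of elements of $A$ are realized.

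If $x_0=0$, put $B=A$. If $x_0$ has at least two non zero coordinates, put $B=A\cup\{0\}$. In both cases the realized pairs are exactly the pairs of elements of $B$; in the second case we use Lemma \ref{lem:joined}(3). With $s=|B|$ we obtain
\[
\frac{s(s+1)}2\ge2|B+B|\ge2\min(13,2s-1).
\]
This forces $s\ge7$.

It remains to treat the case in which $x_0$ has exactly one non zero coordinate. The realized pairs are then the pairs of elements of $A$ and the pairs $\{0,k\}$ with $k$ in some subset $A'\subset A$. Suppose that $s=|A|\le5$. We have
\[
\frac{s(s+1)}2+|A'|\ge2\,|(A+A)\cup A'| .
\]
If $A'=A$, the right hand side is $2|A+(A\cup\{0\})|\ge4s$. This forces $s=5$ and equality. If $A'\ne A$, the right hand side is at least $2|A+A|\ge4s-2$. This forces $s=5$ and $|A+A|=9$.

In both cases Vosper's theorem gives $A=\{b,b+e,\dots,b+4e\}$. For $j=0,1,7,8$ the sum $2b+je$ comes from only one pair of elements of $A$. So these four sums lie in $A'\subset A$. But $0,1,7,8$ are not contained in five consecutive residues modulo $13$.
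\end{proof}

\begin{prop}\label{prop:13}
The section $Y\subset M$ defined in Section \ref{subsec:linear} is a smooth simply connected Calabi--Yau fourfold. The automorphism $g$ is admissible of order $13$ and has three fixed points.
\end{prop}

\begin{proof}
Symbols of the same weight are joined, so $M\cap\PP(V_k)$ consists of basis vectors. Both coefficients of each $h_k$ are non zero. Hence the fixed points on $Y$ are the three symbols of weight $0$, and they are the only points with $A(x)=\emptyset$.

Let $z$ be one of them. By Lemma \ref{lem:joined}(3), the eight symbols of non zero weight joined to $z$ have distinct weights. These weights form four opposite pairs, one for each triple. So in $T_zM$ these eight weights occur once, and the remaining four non zero weights $\pm k,\pm l$ occur twice. Therefore the intersection is transversal at $z$, and $T_zY$ has weights $\pm k,\pm l$.

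Suppose that the intersection is not transversal at some other point $x$. Put $A=A(x)$ and take $h$ and $T$ as in Lemma \ref{lem:Bertini}. Lemma \ref{lem:support} applies to $x$. It gives $|A|\ge6$, and hence $|T|\le6$. If $\nabla N^\vee(h)=0$, the same lemma applied to $h$ gives $|T|\ge7$. So $\nabla N^\vee(h)\ne0$, and by \eqref{eq:sharp} the point $x$ is determined by $h$.

It follows that $[h]$ determines $[h_k]\in\PP(V_k^\vee)\simeq\PP^1$ for every $k\in T\cup A$. For $k\in T$ it is a component of $h$, and for $k\in A$ it is the annihilator of $x_k$. But $[h]$ varies in a projective space of dimension
\[
2|T|-1<|T|+|A| .
\]
There are finitely many possibilities for $(T,A)$, so this cannot happen for general $h_k$.

Thus $Y$ is a smooth fourfold and $g$ is admissible. By adjunction $K_Y$ is trivial. By the Lefschetz theorem $Y$ is simply connected and $H^i(Y,\oo_Y)=0$ for $0<i<4$.
\end{proof}

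The quotient of $\PP^4$ by the Heisenberg action of $(\Z/5)^2$ is a Fano orbifold whose class group has torsion of order $25$. We do not know whether the bound of Corollary \ref{cor:32} is attained.

\begin{prob}
Does Theorem \ref{thm:Fano} hold for all Fano fourfolds with terminal Gorenstein singularities? Which finite groups occur as $\pi_1(X_{\reg})$ for a Fano or Calabi--Yau orbifold $X$?
\end{prob}

\end{document}
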